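# An elementary proof of the unification theorem for 3-manifolds with $H_1=(\mathbb Z/2)^h$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beliakova, Blanchet and Lê proved that the $SO(3)$ and $SU(2)$ Witten–Reshetikhin–Turaev invariants of a 3-manifold with first homology $(\mathbb Z/2)^h$ are the values of a single element of a cyclotomic completion. Their proof rests on Habiro's divisibility theorem for links and on $q$-hypergeometric transformations. We give a short proof that starts from the $R$-matrix and assumes neither. Habiro's theorem is derived from a Leibniz rule for convolutions, and the surgery sums telescope.

## 1. Introduction

### The theorem

Put $R=\mathbb Z[v^{\pm1}]$, $\{n\}=v^n-v^{-n}$, $\{k\}!=\{1\}\cdots\{k\}$ and $[n]=\{n\}/\{1\}$. Since Gaussian binomial coefficients lie in $R$,
$$\{k\}!\ \text{ divides }\ \{a+1\}\cdots\{a+k\}\quad\text{for all }a\in\mathbb Z. \tag{1}$$

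Let $S$ be the set of positive integers not congruent to $2$ modulo $4$. Put $\Gamma=\mathbb Z[\frac12][v]$ and $\Gamma^S=\varprojlim\Gamma/(g)$. Here $g$ runs over finite products of cyclotomic polynomials $\Phi_d(v)$ with $d\in S$, repetitions allowed.

Let $\zeta$ be a root of unity of order $d\in S$, and let $r$ be the order of $\xi=\zeta^2$. Either $r$ is odd and $d=r$, or $r$ is even and $d=2r$. Every root of unity $\xi$ arises in this way. Choose a square root $\theta$ of $\zeta$, of order $r$ if $r$ is odd. Let $N$ consist of the integers $0,\dots,2r-1$ if $r$ is even, and of the odd ones among them if $r$ is odd. In both cases $N$ is a complete residue system modulo $d$, and $\theta^{n^2}$ has period $d$ in $n$.

Let $J_L(n_1,\dots,n_m)$ be the colored Jones polynomial of a framed link $L$, extended to $\mathbb Z^m$ as an odd function of each variable. The $0$-framed unknot has value $[n]$. Raising the $i$th framing by one multiplies $J_L$ by $v^{(n_i^2-1)/2}$.

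Write $U_b$ for the $b$-framed unknot. Suppose surgery on $L$ gives a rational homology sphere $M$, and the linking matrix has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. At $v^{1/2}=\theta$, set
$$F_L=\sum_{\mathbf n\in N^m}J_L(\mathbf n)\prod_i[n_i],\qquad \tau_M=\frac{F_L}{F_{U_1}^{\sigma_+}F_{U_{-1}}^{\sigma_-}}.$$
This is the $SU(2)$ invariant for even $r$ and the $SO(3)$ invariant for odd $r$ [RT, KM]. It is multiplicative under connected sum. If $H_1(M;\mathbb Z)=(\mathbb Z/2)^h$, put $\tau'_M=\tau_M/\tau_{\mathbb RP^3}^{\,h}$. The denominators in these definitions are nonzero multiples of nonvanishing quadratic Gauss sums.

**Theorem 1** ([BBL, Theorem 2]). *Let $M$ be a closed oriented 3-manifold with $H_1(M;\mathbb Z)=(\mathbb Z/2)^h$. There is a unique $I_M\in\Gamma^S$ whose value at every root of unity $\zeta$ of order in $S$ is $\tau'_M$.*

The deepest ingredient is the following theorem, which we also prove. Define elements of $R$ by
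$$B_k(n)=\frac{\{n-k\}\cdots\{n+k\}}{\{2k+1\}!},\qquad E_k=\frac{\{k+1\}\cdots\{2k+1\}}{\{1\}}.$$
Note that $B_k(n)=0$ for $k\ge|n|$.

**Theorem 2** (Habiro [H1, Theorem 8.2]). *If $L$ has zero linking matrix, then*
$$J_L(\mathbf n)=\sum_{k_1,\dots,k_m\ge0}C_{\mathbf k}\prod_i\{k_i\}!\,B_{k_i}(n_i),\qquad\text{where } C_{\mathbf k}\in E_{\max k_i}R .$$

### Previous work

Habiro [H1] treated integral homology spheres, and Theorem 1 is due to Beliakova, Blanchet and Lê. Later work unified the $SO(3)$ invariants of all rational homology spheres [BBuL] and the $SU(2)$ invariants when $|H_1|$ is odd [Bu]. Integrality was proved for all 3-manifolds in [BCL]. These papers use extensions of Theorem 2 and an identity of Andrews, and they do not contain Theorem 1. To my knowledge, the simplest existing proof of Theorem 1 is the original one.

### What is new

The statements are known. The contribution is the proof, chiefly the first two rows below.

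| Step | In [BBL] | Here |
|---|---|---|
| Theorem 2 | Quoted from [H1], which uses bottom tangles [H3], a braided Hopf structure on a completed integral quantum group, and its center [H4] | Proved from the $R$-matrix with difference operators (§§2–3) |
| Surgery sums | Laplace transform, $q$-binomial theorem, two Sears–Carlitz transformations, $q$-Vandermonde sum | One telescoping identity (§4) |
| Diagonalization | Classification of linking pairings and a realization theorem | Splitting off one vector at a time (§5) |
| Uniqueness | Product decomposition of $\Gamma^S$ and an injectivity theorem of [H2] | One congruence (§5) |

A reader who accepts Theorem 2, as [BBL] does, needs only §§4–6. Beyond the definition of the invariants and basic facts on braids and surgery, we quote one textbook result: *an odd indefinite unimodular lattice is an orthogonal sum of copies of $\langle1\rangle$ and $\langle-1\rangle$* [Se, Ch. V, Theorem 4].

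Several ideas come from earlier work. The basis $P_k$ below, and the plan of tracing out all components but one, are Habiro's. The parity statement in Lemma 5 corresponds to the evenness of the universal invariant [H1, Su]. State sums and the symmetry $n\mapsto-n$ appear in related work on knots [LR, MW, FZ]. Masbaum [Ma] obtained Habiro's coefficients for framing $\pm1$ from a four-term recursion. Section 5 gives direct versions of standard arguments.

## 2. Difference operators

For functions on $\mathbb Z$, let $(Tg)(n)=g(n+1)$ and
$$P_k=\prod_{j=0}^{k-1}\bigl(T+T^{-1}-v^{2j+1}-v^{-2j-1}\bigr)=T^{-k}\prod_{j=-k}^{k-1}(T-v^{2j+1}).$$
The operator $P_k$ preserves odd functions.

**Lemma 3.** *Every odd function $g$ satisfies $g(n)=\sum_{k\ge0}B_k(n)\,(P_kg)(1)$.*

*Proof.* Expanding both sides verifies
$$\{n+k\}\{n+k+1\}+\{n-k\}\{n-k-1\}=(v^{2k+1}+v^{-2k-1})\{n-k\}\{n+k\}+\{2k\}\{2k+1\}.$$
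Hence, with $B_{-1}=0$,
$$B_k(n+1)+B_k(n-1)=(v^{2k+1}+v^{-2k-1})B_k(n)+B_{k-1}(n).$$
So the operators $Y_n=\sum_kB_k(n)P_k$ satisfy $Y_0=0$, $Y_1=1$ and $Y_{n+1}+Y_{n-1}=(T+T^{-1})Y_n$. For $n\ge1$ this gives $Y_n=T^{n-1}+T^{n-3}+\dots+T^{1-n}$. Therefore
$$(Y_ng)(1)=g(n)+g(n-2)+\dots+g(2-n)=g(n).$$
The case $n\le0$ follows by oddness. ∎

Call a function a **wave** if it is a finite $R$-linear combination of the functions $n\mapsto v^{(2t+1)n}$, $t\in\mathbb Z$. A **block of length $k$** is a product of the operators $T-v^{2j+1}$ over $k$ consecutive integers $j$. The operator $T-v^{2j+1}$ multiplies $v^{(2t+1)n}$ by $v^{t+j+1}\{t-j\}$. So by (1),
$$\text{a block of length $k$ sends a wave to $\{k\}!$ times a wave.}\tag{2}$$

**Lemma 4.** *Let $\alpha$ be a wave whose values are all divisible by a nonzero $D\in R$. Let $g$ be the odd function with*
$$g(n)=\frac1D\sum_{a=0}^{n-1}\alpha(a)\,\alpha(a-n)\qquad(n\ge1).\tag{3}$$
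*Then all values of $P_kg$ are divisible by $\{k\}!$.*

*Proof.* Define $(\phi*\psi)(n)=\sum_{a=0}^{n-1}\phi(a)\psi(n-a)$, where for $n<0$ the sum means $-\sum_{a=n}^{-1}$. The function $\beta(a)=\alpha(-a)$ is a wave. Shifting the summation index by $n$ shows that $\alpha*\beta$ is odd, so $Dg=\alpha*\beta$ on all of $\mathbb Z$.

Splitting off the term $a=0$ gives the Leibniz rule
$$T(\phi*\psi)=(T\phi)*\psi+\phi(0)\,T\psi.$$
By iteration, for any $A\in R[T]$, the function $A(\alpha*\beta)-(A\alpha)*\beta$ is an $R$-linear combination of functions $\alpha(i)\,T^j\beta$.

Write $T^kP_k=A'A$, with $A$ and $A'$ blocks of length $k$. For suitable $\lambda_{ij}\in R$ we get
$$T^kP_k\,g=A'\Bigl((A\alpha)*\frac\beta D\Bigr)+\sum_{i,j}\lambda_{ij}\,\frac{\alpha(i)}D\,T^jA'\beta .$$
The functions $\alpha/D$ and $\beta/D$ take values in $R$. By (2), the values of $A\alpha$ and $A'\beta$ are divisible by $\{k\}!$. ∎

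## 3. The divisibility theorem

We recall the definition of $J_L$; see [Oh, Ch. 4]. The module $V_n$ has a basis $u_0,\dots,u_{n-1}$ with
$$Hu_a=(2a+1-n)u_a,\qquad eu_a=\{n-1-a\}u_{a+1},\qquad fu_a=\{a\}u_{a-1}.$$
Here $e$ and $f$ are $\{1\}$ times the usual generators. The $R$-matrix and its inverse are
$$\mathcal R=v^{H\otimes H/2}\sum_{\kappa\ge0}v^{\binom\kappa2}\frac{e^\kappa\otimes f^\kappa}{\{\kappa\}!},\qquad 
\mathcal R^{-1}=\sum_{\kappa\ge0}(-1)^\kappa v^{-\binom\kappa2}\frac{e^\kappa\otimes f^\kappa}{\{\kappa\}!}\;v^{-H\otimes H/2}.$$

Present $L$ as the blackboard-framed closure of an upward braid whose first strand lies on the first component. Put $V_{n_i}$ on component $i$. A positive crossing acts by $\mathrm{flip}\circ\mathcal R$, and a negative one by $\mathcal R^{-1}\circ\mathrm{flip}$. Let $Z$ be the braid operator followed by $v^H$ on every strand. Then $J_L=\operatorname{tr}Z$. By Schur's lemma, the partial trace of $Z$ over all strands but the first is $(J_L/[n_1])\,v^H$.

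The key observation is that, state by state, each traced component contributes a sum of the form (3).

**Lemma 5.** *Suppose $L$ has zero linking matrix. There are units $\epsilon_s\in R$, waves $\alpha_{s,i}$ and nonzero $D_{s,i}\in R$, indexed by a set of states $s$ and by $1\le i\le m$, with the following properties.*

*(a) $D_{s,i}$ divides all values of $\alpha_{s,i}$.*

*(b) For each $K$, the product $\prod_iD_{s,i}$ is divisible by $\{K\}!$ for all but finitely many $s$.*

*(c) Let $g_{s,i}$ be the function (3) formed from $\alpha_{s,i}$ and $D_{s,i}$. For positive $n_1,\dots,n_m$ and $0\le a<n_1$,*
$$\frac{J_L(\mathbf n)}{[n_1]}=v^{n_1-2a-1}\sum_s\epsilon_s\,\frac{\alpha_{s,1}(a)\,\alpha_{s,1}(a-n_1)}{D_{s,1}}\prod_{i\ge2}g_{s,i}(n_i),\tag{4}$$
*and only finitely many terms are nonzero.*

*Proof.* **States.** Cut the closed diagram into edges at all crossings. Choose a base edge on each component, taking on the first component the edge that closes the first strand. The diagonal entry at $u_a$ of the partial trace is a sum over assignments of basis vectors to edges, with $u_a$ on the first base edge.

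Write the vector on an edge $x$ of component $i$ as $u_{a_i+s(x)}$, where $s=0$ on the base edges and $a_1=a$. At each crossing, $s$ rises by some $\kappa\ge0$ along the strand on which $e$ acts (the *$e$-strand*) and falls by $\kappa$ along the other. A *state* is any integer labelling $s$ with these properties.

We may sum over all states and all $0\le a_i<n_i$ for $i\ge2$. Indeed, an index that leaves the interval $[0,n_i-1]$ picks up a factor $\{0\}=0$. We now compute the weight of a state.

**Brackets.** Follow component $i$ and split each jump of $s$ into unit steps. A step from $t-1$ to $t$ contributes $-\{a_i-n_i+t\}$. A step from $t$ to $t-1$ contributes $\{a_i+t\}$. Since the component is closed, these two steps occur equally often. So the component contributes
$$\pm\prod_{t\in\Sigma_i}\{a_i+t\}\{a_i-n_i+t\},$$
where $\Sigma_i$ is the multiset of endpoints of its upward steps.

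Let $D_{s,i}$ be the product of the denominators $\{\kappa\}!$ of the crossings whose $e$-strand lies on component $i$. Each such crossing puts $\kappa$ consecutive integers into $\Sigma_i$.

**Powers of $v$.** Put $\mu_i=2a_i+1-n_i$. A crossing of components $i$ and $j$, possibly equal, contributes
$$v^{\pm(\mu_i+2s(x))(\mu_j+2s(y))/2}.$$
The sign is that of the crossing. The edges $x,y$ are the outgoing ones at a positive crossing and the incoming ones at a negative crossing. Each of the $\ell_i$ closing arcs of component $i$ contributes $v^{\mu_i+2s(x)}$, where $x$ is its edge.

The terms $\mu_i\mu_j$ cancel because the linking matrix is zero. What remains is a power of $v$ with integer exponent depending only on $s$, times $\prod_iv^{\nu_i\mu_i}$, where
$$\nu_i=\ell_i+\sum\pm s(y).$$
This sum runs over the passages of component $i$ through crossings, and $y$ is the specified edge of the other strand. Now put
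$$\alpha_{s,i}(a)=v^{\nu_ia}\prod_{t\in\Sigma_i}\{a+t\}.$$
Since $\mu_i=a_i+(a_i-n_i)+1$, the weight of the state is
$$\epsilon_s\prod_i\frac{\alpha_{s,i}(a_i)\,\alpha_{s,i}(a_i-n_i)}{D_{s,i}}$$
for a unit $\epsilon_s$ depending only on $s$. This proves (c), and (a) follows from (1). A state is determined by its jumps $\kappa$, so all but finitely many states have some $\kappa\ge K$. This proves (b).

**Parity.** It remains to show that $\alpha_{s,i}$ is a wave, that is, that $\nu_i+|\Sigma_i|$ is odd.

Component $i$ has writhe zero, hence an even number of self-crossings. The $\ell_i$-cycle permuting its strands is therefore even, so $\ell_i$ is odd.

The $e$-strand runs from lower left to upper right at a positive crossing, and from lower right to upper left at a negative one. In both cases the edge $y$ lies on our left when we travel along the $e$-strand, and on our right when we travel along the other strand. The labels on our left and right differ by $\kappa$. Thus
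$$\sum\pm s(y)\equiv|\Sigma_i|+\sum s(\text{edge on the right})\pmod2 .$$
The labelled diagram $\sum_xs(x)\,x$ is a 1-cycle in the plane. Modulo 2, the last sum is its intersection number with the closed curve obtained by pushing component $i$ slightly to the right. Two cycles in the plane have intersection number zero, so this sum is even. ∎

**Proof of Theorem 2.** Apply $P_{k_i}$ to $J_L$ in the variable $n_i$, for each $i$, and let $c$ be the value at $(1,\dots,1)$. By Lemma 3, the expansion holds with $C_{\mathbf k}=c/\prod_i\{k_i\}!$. Number the components so that $k=k_1$ is the largest $k_i$, and put $Q=\prod_{i\ge2}\{k_i\}!$. We must show that
$$\{1\}\,c\equiv0\pmod{\{2k+1\}!\,Q}.$$
All congruences below are in $R$, to this modulus.

By (a), the term of $s$ in (4) is divisible by $\prod_iD_{s,i}$. So by (b), formula (4) holds as a congruence with a finite set of states, independent of $\mathbf n$ and $a$. By oddness it holds for all integers $n_2,\dots,n_m$.

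For each $i\ge2$, apply $P_{k_i}$ and set $n_i=1$. This turns $J_L$ into an odd function $G$ of $n_1$, with $c=(P_kG)(1)$. Writing $a'=a-n_1$, Lemma 4 gives constants $\lambda_s\in R$ such that
$$\frac{G(a-a')}{[a-a']}\equiv W(a,a'):=Q\,v^{-a-a'}\sum_s\lambda_s\frac{\alpha_{s,1}(a)\,\alpha_{s,1}(a')}{D_{s,1}}\qquad(a\ge0>a').\tag{5}$$
The function $W$ is defined on all of $\mathbb Z^2$, takes values in $R$, and is symmetric.

By (5), $W(a+1,a'+1)-W(a,a')\equiv0$ for $a\ge0$ and $a'\le-2$. In each variable, this difference is annihilated by a finite product of operators $T-v^{2t}$. That is a linear recurrence over $R$ whose first and last coefficients are units, so the congruence propagates to all of $\mathbb Z^2$. For $n\ge1$ it follows that
$$W(-n,0)\equiv W(0,n)=W(n,0)\equiv W(n-1,-1)\equiv G(n)/[n].$$
Hence $\{1\}G(n)\equiv\{n\}W(n,0)$ for every $n\in\mathbb Z$. The right side is $Q$ times a wave, because $\{n\}v^{-n}=1-v^{-2n}$ and $\alpha_{s,1}(0)/D_{s,1}\in R$.

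Finally, $P_kG$ is odd and so vanishes at $0$. Thus $c=\bigl((T-v^{2k+1})P_kG\bigr)(0)$. The operator here is $T^{-k}$ times a block of length $2k+1$, so (2) gives $\{1\}c\equiv0$. ∎

## 4. The surgery sums telescope

In this section $v^{1/2}=\theta$. For $b=1,-1,2$ put
$$G_b(k)=\sum_{n\in N}\theta^{b(n^2-1)}[n]\,B_k(n),$$
so that $G_b(0)=F_{U_b}$. Also put
$$\rho_1(k)=-v^{-k-1},\qquad\rho_{-1}(k)=v^{k+1},\qquad\rho_2(k)=\frac{-v^k}{1+v^{2k+1}}.$$

**Lemma 6.** *If $k\ge1$ and $2k+1<r$, then $\{k\}\,G_b(k)=\rho_b(k)\,G_b(k-1)$.*

*Proof.* Let $\pi_k(n)=\{n-k\}\cdots\{n+k\}$. For $l\in\frac12\mathbb Z$, expanding both sides verifies
$$\begin{aligned}X(n)&:=v^n\{n+k\}\{n+l\}-v^{-n}\{n-k\}\{n-l\}\\&\phantom{:}=\{n\}\Bigl(v^{k+l}\{n-k\}\{n+k\}+(1+v^{2k})\{k+l\}\Bigr).\end{aligned}$$
The first expression shows that $\theta^{bn^2}\pi_{k-1}(n)X(n)$ is a difference:

- For $b=1$ and $l=k+1$, it is $t(n+1)-t(n-1)$, where $t(n)=\theta^{n^2-1}\pi_k(n)$.
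- For $b=2$ and $l=\frac12$, it is $t(n+1)-t(n)$, where $t(n)=v^{n^2-n}\{n-\frac12\}\{n-k\}\pi_{k-1}(n)$.

In both cases $t$ has period $d$, so the sum over $N$ vanishes. By the second expression for $X$, this says
$$v^{k+l}\{2k+1\}!\,G_b(k)+(1+v^{2k})\{k+l\}\{2k-1\}!\,G_b(k-1)=0.$$
The brackets $\{1\},\dots,\{2k+1\}$ are nonzero, and $1+v^{2k}=v^k\{2k\}/\{k\}$. Therefore
$$\{k\}\,G_b(k)=-v^{-l}\frac{\{k+l\}}{\{2k+1\}}\,G_b(k-1),$$
which is the claim for $b=1,2$. The case $b=-1$ is the complex conjugate of the case $b=1$. ∎

## 5. Two algebraic lemmas

**Lemma 7.** *If $H_1(M;\mathbb Z)=(\mathbb Z/2)^h$, then $M\#\mathbb RP^3$ is surgery on a link with diagonal linking matrix, with $h+1$ diagonal entries equal to $2$ and the others $\pm1$.*

*Proof.* Add a split $U_2$ to a surgery link for $M$, and let $\Lambda$ be the lattice given by the linking matrix. Handle slides and changes of orientation realize every change of basis. We may also add orthogonal summands $\langle\pm1\rangle$.

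The group $\Lambda^*/\Lambda\cong(\mathbb Z/2)^{h+1}$ carries the nondegenerate symmetric form $(x,y)=2\,x\cdot y\bmod2$. Take an orthonormal subset of maximal size. It contains some vector $x$, because of the summand $\langle2\rangle$. Its orthogonal complement is nondegenerate, and $(y,y)=0$ for all $y$ in it. If the complement were nonzero, it would contain $y,z$ with $(y,z)=1$. Replacing $x$ by $x+y$, $x+z$, $x+y+z$ would then give a larger orthonormal set. So $\Lambda^*/\Lambda$ has an orthonormal basis.

Lift one basis vector to $x\in\Lambda^*$, so that $x\cdot x\in\frac12+\mathbb Z$. Add summands $\langle\pm1\rangle$ to $\Lambda$, and add their generators to $x$, until $x\cdot x=\frac12$. Then $w=2x$ lies in $\Lambda$ and $w\cdot w=2$. Since $\lambda-(\lambda\cdot x)w$ is orthogonal to $w$ for every $\lambda\in\Lambda$, we have $\Lambda=\mathbb Zw\oplus w^\perp$.

The remaining basis vectors form an orthonormal basis of $(w^\perp)^*/w^\perp$, so we can repeat. We end with $h+1$ copies of $\langle2\rangle$ and a unimodular lattice. After adding $\langle1\rangle\oplus\langle-1\rangle$, the latter is odd and indefinite, hence diagonal. ∎

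**Lemma 8.** *(a) The elements $v$ and $1+v^u$, for odd $u>0$, are units of $\Gamma^S$.*

*(b) An element $\varphi\in\Gamma^S$ that vanishes at all roots of unity of order in $S$ is zero.*

*Proof.* (a) It suffices to check invertibility modulo each $\Phi_d$ with $d\in S$. This is clear for $v$. In $\Gamma/(\Phi_d,1+v^u)$ we have $1=v^{ud}=-1$ if $d$ is odd, and $-1=v^{ud/2}=1$ if $4\mid d$. As $2$ is invertible, this quotient is zero.

(b) We show that $\varphi\equiv0$ modulo every product $g$ of the $\Phi_d$, by induction on the number of factors. Suppose $\varphi\equiv0\pmod g$ and let $d\in S$. Then $\varphi\equiv gy\pmod{g\Phi_d}$ for a unique $y\in\Gamma/(\Phi_d)$.

Let $p$ be a large prime. Then $dp\in S$, and $\Phi_{dp}$ is not a factor of $g$. A representative of $\varphi$ modulo $g\Phi_d\Phi_{dp}$ is divisible by $g$ and vanishes at the roots of $\Phi_{dp}$, so it is divisible by $g\Phi_{dp}$. Hence $y$ is a multiple of $\Phi_{dp}$. Since $\Phi_{dp}\equiv\Phi_d^{\,p-1}\pmod p$, the element $y$ is divisible by $p$.

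This holds for all large $p$, and $\Gamma/(\Phi_d)$ is a free $\mathbb Z[\frac12]$-module. So $y=0$. ∎

## 6. Proof of Theorem 1

Uniqueness is Lemma 8(b). For existence, let $L$ be the link of Lemma 7, with framings $b_i$. Let $C_{\mathbf k}$ be the coefficients of Theorem 2 for the same link with zero framings. Define
$$I_M=\sum_{\mathbf k}C_{\mathbf k}\prod_{i=1}^m\prod_{j=1}^{k_i}\rho_{b_i}(j).\tag{6}$$

By Lemma 8(a), each term lies in $\Gamma^S$. It is divisible by $E_k$, where $k=\max k_i$, and hence by $\{k\}!$. Every product of cyclotomic polynomials divides $\{k\}!$ for large $k$, so the series converges.

Now fix $\zeta$. Theorem 2 and the framing formula give
$$F_L=\sum_{\mathbf k}C_{\mathbf k}(\zeta)\prod_i\{k_i\}!\,G_{b_i}(k_i).\tag{7}$$
If $k\ge1$ and $2k+1\ge r$, then $E_k(\zeta)=0$. For $r>1$ this is because one of $k+1,\dots,2k+1$ is a multiple of $r$. For $r=1$ it is because $\{k\}!$ divides $E_k$. Such terms therefore vanish in both (6) and (7).

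Applying Lemma 6 to the remaining terms gives
$$F_L=I_M(\zeta)\prod_iF_{U_{b_i}}.$$
Divide by $F_{U_1}^{\sigma_+}F_{U_{-1}}^{\sigma_-}$. Since $\tau_{\mathbb RP^3}=F_{U_2}/F_{U_1}$, we obtain
$$\tau_M\,\tau_{\mathbb RP^3}=I_M(\zeta)\,\tau_{\mathbb RP^3}^{\,h+1}.$$
Thus $I_M(\zeta)=\tau'_M$. By uniqueness, $I_M$ depends only on $M$. ∎

## 7. Complements

This section is not needed for Theorem 1. It recovers companion results of [BBL] by the same method.

**Integer coefficients for $h\le1$.** In this case the form in Lemma 7 has an orthonormal basis without adding $\mathbb RP^3$, so $M$ has a diagonal presentation with at most one framing $2$. Since $E_k=\prod_{j=1}^k(v^j+v^{-j})\{2j+1\}$, all denominators in (6) cancel. The series then converges in the corresponding completion of $\mathbb Z[v]$.

For example, the figure-eight knot has $C_k=E_k$. For its $2$-surgery, (6) becomes
$$\sum_{k\ge0}v^{-k(k+2)}\prod_{j=1}^k(1+v^{2j})(1-v^{2j+1}),$$
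in agreement with [BBL].

**Refinements.** Let $A$ be the linking matrix of a surgery link for $M$. We consider two cases.

- $S'$ is the set of $d\equiv0\pmod8$, and $\sigma$ is a spin structure, given by a solution of $Ac\equiv\operatorname{diag}A\pmod2$.
- $S'$ is the set of $d\equiv4\pmod8$, and $\sigma\in H^1(M;\mathbb Z/2)$ is given by a solution of $Ac\equiv0\pmod2$.

For $\zeta$ of order in $S'$, the invariant $\tau'_{M,\sigma}$ is defined like $\tau'_M$, with the numerator $F_L$ restricted to colors $n_i\equiv c_i+1\pmod2$ [KM, BBL].

**Proposition 9.** *There is a unique $I_{M,\sigma}\in\Gamma^{S'}$ with values $\tau'_{M,\sigma}$. The sum $\sum_\sigma I_{M,\sigma}$ is the image of $I_M$ in $\Gamma^{S'}$.*

(In [BBL], $\sigma$ is relabelled according to $\zeta$. The element $\eta$ below makes this unnecessary.)

*Proof.* The proof of Lemma 8 applies to $S'$, which gives uniqueness and the sum formula. Since $\tau'_{M,\sigma}$ is the sum of the invariants of the two extensions of $\sigma$ to $M\#\mathbb RP^3$, we may work with the link of Lemma 7.

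In (7), each $G_b(k)$ is now replaced by $\frac12\bigl(G_b(k)+(-1)^{c_i}G_b^-(k)\bigr)$, where $G_b^-$ has the extra sign $(-1)^{n-1}$ in its summand. As before, only $2k+1<r$ matters.

For $b=\pm1$, the shift $n\mapsto n+r$ gives $G_b^-=(-1)^{r/2+1}G_b=(-1)^{c_i}G_b$. So these factors are unchanged.

For $b=2$, the sum $G_2^-(k)$ is $(-1)^k$ times the value of $G_2(k)$ at $-\zeta$. Lemma 6 gives the first formula below. Completing the square and shifting $n$ by $d/4$ gives the second:
$$\{k\}G_2^-(k)=\frac{v^k}{1-v^{2k+1}}\,G_2^-(k-1),\qquad G_2^-(0)=\zeta^{-(d/4)^2}\,\frac{1+v}{1-v}\,G_2(0).$$
These denominators are units of $\Gamma^{S'}$, by Lemma 8(a) and the automorphism $v\mapsto-v$. So §6 applies once we find $\eta\in\Gamma^{S'}$ with $\eta(\zeta)=\zeta^{-(d/4)^2}$.

In the spin case this value is $1$ if $16\mid d$ and $-1$ otherwise. The two corresponding families of $\Phi_d$ are comaximal in $\Gamma$, by the argument of Lemma 8(a). The Chinese remainder theorem then gives $\eta$.

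In the other case, work modulo a product $g$ of the $\Phi_d$, and choose an odd $u$ such that each of these $d$ divides $4u$. Then $v^{-u^2}$ has the required values at the roots of $g$, so its square is $-1$ modulo nilpotents. As $2$ is invertible, Hensel's lemma gives a unique square root of $-1$ in $\Gamma/(g)$ with these values. By uniqueness, these roots are compatible as $g$ varies, and they define $\eta$. ∎
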